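# Hereditary shape equivalences do not preserve countable dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hereditary shape equivalence cannot raise covering, cohomological, or extension dimension. We show that it can destroy countable dimensionality, which answers a question of Henderson, Kozlowski and Walsh.

**Theorem.** *There is a cell-like map between compact absolute retracts whose domain is countable-dimensional and whose range is not.*

The domain comes from repeated use of an elementary construction (see 1.5 and 1.6).

**Theorem.** *If a compactum $Z$ is thin at a closed subset $B$, then $Z$ is the image, under a hereditary shape equivalence, of a compactum in which a finite-dimensional collar separates $B$ from $Z-B$.*

We also show that hereditary shape equivalences defined on closed subsets of one countable-dimensional compactum have images of arbitrarily large transfinite dimension.

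*Keywords:* countable dimension, extension dimension, cell-like maps, hereditary shape equivalences, absolute retracts, property C.

*Subject classification:* 54F45, 54C55, 54C56.

## 1. Introduction

G. Kozlowski [Ko] singled out the cell-like maps which behave well in dimension theory and in the theory of retracts. In this paper all spaces are separable metrizable, and a compactum is a compact metric space.

**1.1. Definition.** A map $f:X\to Y$ of compacta is a **hereditary shape equivalence** if, for every closed $A\subset Y$ and every CW complex $K$, the function $f^*:[A,K]\to[f^{-1}(A),K]$ is a bijection.

Taking $A$ to be a point shows that such a map is onto and cell-like. For maps between compact ANRs the converse holds.

These maps fit naturally into extension theory. J. Dydak [Dy] defines the extension dimension of a paracompact space through its absolute extensors up to homotopy, and those pass from $X$ to $Y$. Indeed, given $g:A\to K$, extend $g\circ f$ over $X$ up to homotopy and apply 1.1, first to $Y$ and then to $A$. Thus the extension dimension of $Y$ does not exceed that of $X$. In particular $\dim Y\le\dim X$. For general cell-like maps this is false, by a theorem of A. Dranishnikov [Dr].

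It is natural to ask how much of this survives in infinite dimensions. A space is **countable-dimensional** if it is a countable union of finite-dimensional subspaces or, equivalently, of zero-dimensional ones. It has **property C** (see [A-G]) if, given open covers $\mathcal U_1,\mathcal U_2,\dots$, there are disjoint families $\mathcal V_k$ of open sets, with $\mathcal V_k$ refining $\mathcal U_k$, which together cover the space. Countable-dimensional spaces have property C. R. Pol [Po] showed that the converse fails for compacta.

F. Ancel [An$_2$] proved that hereditary shape equivalences preserve property C. The question whether they preserve countable dimensionality is attributed to D. Henderson, G. Kozlowski and J. Walsh. The closest earlier results are the following. J. Dijkstra, J. van Mill and J. Mogilski [D-vM-M] mapped a strongly countable-dimensional compact AR onto a countable-dimensional AR which is not strongly countable-dimensional. Dijkstra [Di] raised transfinite dimension from $\omega$ to $\omega+1$. Dijkstra and Mogilski [D-M] related the question to the existence of countable bounds for such increases. To our knowledge the question itself has remained open. We answer it in three forms.

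**1.2. Theorem.** *There is a hereditary shape equivalence $f:X\to Y$ of compacta such that*

a. *$X$ is countable-dimensional,*

b. *$Y$ is not countable-dimensional.*

**1.3. Theorem.** *There is a cell-like map $\hat f:\hat X\to\hat Y$ of compact absolute retracts such that*

a. *$\hat X$ is countable-dimensional and $\hat Y$ is not,*

b. *every subspace of every finite power of $\hat Y$ has property C.*

**1.4. Theorem.** *There is a countable ordinal $\alpha$ with the following property. For every countable ordinal $\beta$ there is a hereditary shape equivalence $X_\beta\to Y_\beta$ of countable-dimensional compacta such that*

a. $\operatorname{Ind}X_\beta\le\alpha$,

b. $\operatorname{Ind}Y_\beta\ge\beta$.

Pol's compactum fails to be countable-dimensional because it contains a strongly infinite-dimensional subspace. By 4.3 no such space can serve as $\hat Y$, so a different mechanism is needed. Our space $Y$ contains a tree of closed sets, each of which is approached by its complement in a finite-dimensional way. The points lying in infinitely many of these sets do not form a countable-dimensional set. They become zero-dimensional once the sets are pulled apart. We begin with the construction which pulls one set away.

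**1.5. Definition.** Suppose $B$ is a nonempty closed subset of a compactum $Z$. We say $Z$ is **$d$-thin at $B$** if there are maps $g_1,g_2,\dots:Z\to\mathbb R$ such that

a. for any two distinct points of $B$, some $g_i$ is positive at one and negative at the other,

b. for any $d+1$ distinct indices, $B$ has a neighborhood in which all common zeros of the corresponding functions belong to $B$.

$Z$ is **thin at $B$** if it is $d$-thin at $B$ for some $d$.

By Tietze's theorem this depends only on a neighborhood of $B$. There is no restriction on the dimension of $B$.

**1.6. Theorem.** *Suppose $Z$ is thin at $B$. There are a compactum $Z^+$, a hereditary shape equivalence $c:Z^+\to Z$, and a closed set $B^+\subset c^{-1}(B)$ such that*

a. *$c$ is one-to-one over $Z-B$ and maps $B^+$ homeomorphically onto $B$,*

b. *$c^{-1}(B)-B^+$ is finite-dimensional,*

c. *$c^{-1}(B)$ is a neighborhood of $B^+$ in $Z^+$.*

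*Proof.* Take $d$ and $g_i$ as in 1.5, and put
$$S_n=\{z\in Z\mid 2^{-n-1}\le\operatorname{dist}(z,B)\le2^{-n}\}.$$
By compactness there is $\delta_n\in(0,2^{-n})$ with this property: whenever $d+1$ of the functions $g_1,\dots,g_n$ have no common zero in $S_n$, the largest of their absolute values is at least $\delta_n$ throughout $S_n$. Choose a map $\delta:Z-B\to(0,\infty)$ with $\delta\le\delta_n$ on $S_n$ for all $n$. On $Z-B$ define
$$\psi_i=\max(-1,\min(1,g_i/\delta)).$$
Let $Z'$ be the closure of the graph of $(\psi_i)_{i\ge1}$ in $Z\times[-1,1]^\omega$. Let $q:Z'\to Z$ be the projection and put $W=q^{-1}(B)$. Then $q$ maps $Z'-W$ homeomorphically onto $Z-B$.

We claim $\dim W\le d$. Let $(b,t)\in W$. Since $\delta$ tends to $0$ at $B$, the number $t_i$ is the sign of $g_i(b)$ whenever $g_i(b)\ne0$. By 1.5a, $t$ determines $b$. Now fix $d+1$ indices. By 1.5b the corresponding functions have no common zero in $S_n$ for large $n$. So at every point of such an $S_n$, one of the corresponding $\psi_i$ has absolute value $1$. Hence at most $d$ coordinates of $t$ lie in $(-1,1)$. The set of all such $t$ is a countable union of copies of the product of the Cantor set with $[0,1]^d$, and the claim follows.

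Let $M$ be the mapping cylinder of $q$, obtained from the disjoint union of $Z'\times[0,1]$ and $Z$ by identifying $(z',1)$ with $q(z')$. Let $r:M\to Z$ be the projection. Put
$$Z^+=(Z'\times\{0\})\cup r^{-1}(B),\qquad c=r|Z^+,$$
and let $B^+$ be the copy of $B$ in the base $Z$. Property a is clear. Property b holds because $c^{-1}(B)-B^+=W\times[0,1)$. Property c holds because $Z^+-(Z'\times\{0\})$ is open in $Z^+$.

Choose a decreasing sequence of maps $\varphi_n:Z\to[0,1]$, each equal to $1$ on a neighborhood of $B$, whose supports shrink to $B$. The compacta
$$M_n=\{(z',t)\mid t\le\varphi_n(q(z'))\}\cup\{z\in Z\mid\varphi_n(z)=1\}$$
decrease to $Z^+$. The graph of $\varphi_n$, which lies in the base near $B$, is a continuous section of $r|M_n$. Raising $t$ to $\varphi_n(q(z'))$ is a fiberwise deformation retraction of $M_n$ onto that section. So $M_n\cap r^{-1}(A)\to A$ is a homotopy equivalence for every closed $A\subset Z$. The functor $[\,\cdot\,,K]$ takes inverse limits of compacta to direct limits, so $[A,K]\to[c^{-1}(A),K]$ is a bijection. ∎

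We call $B^+$ the **core**. To iterate 1.6 we need to know that a finite-dimensional collar does not spoil thinness.

**1.7. Proposition.** *Suppose $B\subset F$ are closed subsets of a compactum $Z$ and $F$ is thin at $B$. If $N-F$ is finite-dimensional for some closed neighborhood $N$ of $B$, then $Z$ is thin at $B$.*

*Proof.* Choose $d\ge\dim(N-F)$ so that $F$ is $d$-thin at $B$, with functions $g_i$. The sequences of continuous extensions of the $g_i$ over $Z$ form a completely metrizable space, in the product of the uniform topologies. Write $N-F$ as a union of compacta $G_n$.

Fix $n$ and $d+1$ indices. The sequences for which the corresponding functions have no common zero in $G_n$ form an open set. This set is dense, because every map $G_n\to\mathbb R^{d+1}$ can be approximated by maps missing $0$, and a small change on $G_n$ extends to a small change on $Z$ which vanishes on $F$. By Baire's theorem there are extensions such that all common zeros in $N$ of any $d+1$ of them lie in $F$. These extensions satisfy 1.5. ∎

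Standard facts of dimension theory (the sum, addition and separation theorems, and the basic properties of transfinite dimension) can be found in [En].

## 2. Trees of closed sets

This section turns 1.6 into a sufficient condition for a compactum to be the image of a countable-dimensional one.

We make $\{0,1,2,\dots\}$ into a tree by assigning to each $m\ge1$ a **parent** $m^-<m$. The terms child and descendant have their usual meaning, descendants being proper. The **level** is defined by $\ell(0)=0$ and $\ell(m)=\ell(m^-)+1$.

**2.1. Definition.** A **thin tree** in a compactum $Y$ is a family $\{B_m\}_{m\ge0}$ of nonempty closed sets, indexed by such a tree, with $B_0=Y$ and the following properties:

a. $B_m\subset B_{m^-}$ for $m\ge1$, and $B_m\cap B_n=\emptyset$ if $m<n$ and $n$ is not a descendant of $m$,

b. $\operatorname{diam}B_m\to0$ as $\ell(m)\to\infty$,

c. $B_s-\bigcup\{B_m\mid m^-=s\}$ is finite-dimensional for each $s$,

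d. $B_{m^-}$ is thin at $B_m$ for each $m\ge1$.

**2.2. Theorem.** *If a compactum $Y$ has a thin tree, then there is a hereditary shape equivalence $f:X\to Y$ with $X$ a countable-dimensional compactum.*

*Proof.* We construct compacta $Y_k$, maps $c_k:Y_k\to Y_{k-1}$, and closed sets $B^k_m\subset Y_k$ for $m>k$, so that

1. the projection $Y_k\to Y$ maps $B^k_m$ homeomorphically onto $B_m$,
2. $B^k_m\subset B^k_n$ if $m$ is a descendant of $n>k$.

Start with $Y_0=Y$, $B^0_m=B_m$ and $E_0=Y_0$. For $k\ge1$ let $c_k:Y_k\to Y_{k-1}$ be obtained by applying 1.6 to $B^{k-1}_k\subset Y_{k-1}$, and let $E_k$ be the core. For $m>k$ put
$$B^k_m=\begin{cases}E_k\cap c_k^{-1}(B^{k-1}_m)&\text{if $m$ is a descendant of $k$,}\\ c_k^{-1}(B^{k-1}_m)&\text{otherwise.}\end{cases}$$
In the first case $B^{k-1}_m\subset B^{k-1}_k$, and in the second these two sets are disjoint. So conditions 1 and 2 persist, and $c_k(B^k_m)=B^{k-1}_m$.

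We must check that 1.6 applies. Let $s=k^-$. The pair $(E_s,B^s_k)$ is homeomorphic to $(B_s,B_k)$. By 1.6b–c, $E_s$ has a neighborhood in $Y_s$ whose part outside $E_s$ is finite-dimensional (for $s=0$ that part is empty). By 2.1d and 1.7, $Y_s$ is thin at $B^s_k$. If $s<n<k$, then $k$ is not a descendant of $n$, so $c_n$ is a homeomorphism over a neighborhood of $B^{n-1}_k$. Therefore $Y_{k-1}$ is thin at $B^{k-1}_k$.

Let $X=\varprojlim Y_k$ and let $f:X\to Y$ be the projection. We write points of $X$ as $x=(x_0,x_1,\dots)$. For closed $A\subset Y$, the set $f^{-1}(A)$ is the inverse limit of the preimages of $A$ in the $Y_k$. Each bonding map induces a bijection on $[\,\cdot\,,K]$. Hence $f$ is a hereditary shape equivalence.

It remains to decompose $X$. Put
$$D_k=Y_k-\bigcup_{m>k}B^k_m.$$
The set $D_0$ is finite-dimensional by 2.1c. For $k\ge1$, $D_k$ is the union of three sets:

- its part outside $c_k^{-1}(B^{k-1}_k)$, which embeds in $D_{k-1}$,
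- the finite-dimensional set $c_k^{-1}(B^{k-1}_k)-E_k$,
- the set $D_k\cap E_k$, which is homeomorphic to $B_k-\bigcup\{B_m\mid m^-=k\}$.

By induction every $D_k$ is finite-dimensional. The map $c_{k+1}$ is one-to-one over $D_k$, and $c_{k+1}^{-1}(D_k)\subset D_{k+1}$. So the closed map $X\to Y_k$ is one-to-one over $D_k$, and $\{x\mid x_k\in D_k\}$ is homeomorphic to $D_k$.

It now suffices to show that
$$X_\infty=\{x\in X\mid x_k\notin D_k\text{ for all }k\}$$
is at most zero-dimensional. Each $B^k_m$ lies either in $E_k$ or outside $c_k^{-1}(B^{k-1}_k)$. Therefore
$$x\in X_\infty\ \text{ and }\ x_{k-1}\in B^{k-1}_k\quad\Longrightarrow\quad x_k\in E_k.\tag{$*$}$$
Let $C_k=\{x\in X\mid x_k\in E_k\}$. By $(*)$ and 1.6c, the closed set $C_k\cap X_\infty$ is also open in $X_\infty$.

Fix $x\in X_\infty$. For each $k$ there is $m>k$ with $x_k\in B^k_m$. If $m>k+1$, then $x_{k+1}\in B^{k+1}_m$. This follows from $(*)$ if $m$ is a descendant of $k+1$, and is clear otherwise. Continuing, we get $x_{m-1}\in B^{m-1}_m$, and so $x\in C_m$ by $(*)$. Thus $x\in C_m$ for infinitely many $m$. For these $m$ we have $f(x)\in B_m$, so by 2.1a they lie on one branch of the tree.

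If $x'\in C_m$, then $x'_k\in B^k_m$ for all $k<m$. Consequently the sets $C_m$ decrease along the branch. If $x'$ belongs to all of them, then $f(x')=f(x)$ by 2.1b, and condition 1 gives $x'_k=x_k$ for every $k$. So these compacta decrease to $\{x\}$. Their traces on $X_\infty$ form a base of clopen neighborhoods of $x$. ∎

## 3. A thin tree in a compactum which is not countable-dimensional

In this section we construct the range of the map in 1.2.

Give the Hilbert cube $I^\omega=\prod_{m\ge0}[0,1]$ the metric $\max_m2^{-m}|y_m-y'_m|$. Let $e_m$ be the $m$-th unit vector, and let $p_m:I^\omega\to I^\omega$ replace all coordinates of index greater than $m$ by $0$. A **rational point** has rational coordinates, almost all equal to $0$. A **rational polyhedron** is a finite union of simplices spanned by rational points.

We define by induction a tree and rational polyhedra
$$P_0=[0,1]e_0,\qquad P_m=P_{m-1}\cup(A_m+[0,1]e_m),$$
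where $A_m\subset P_{m-1}$ is a nonempty rational polyhedron. Put
$$Y=\{y\in I^\omega\mid p_m(y)\in P_m\text{ for all }m\}.$$
Thus $y\in Y$ if and only if $p_{m-1}(y)\in A_m$ for each $m\ge1$ with $y_m>0$. Put $B_0=Y$, and for $s\ge1$ put
$$B_s=\{y\in Y\mid y_s=1,\text{ and }y_m=0\text{ for each }m>s\text{ which is not a descendant of }s\}.$$
Call a nonempty rational polyhedron $A$ **admissible for $s$** if
$$A\subset B_s,\qquad\dim A\le\ell(s),\qquad\operatorname{diam}A\le2^{-\ell(s)}.$$

**3.1. Proposition.** *The tree and the polyhedra $A_m$ can be chosen so that*

a. *$A_m$ is admissible for $m^-$ for each $m\ge1$,*

b. *if $A$ is admissible for $s$, then $A_m=A$ for infinitely many children $m$ of $s$.*

*Proof.* For $s<m$, the set $B_s\cap P_{m-1}$ is determined by the first $m-1$ steps. List all pairs $(s,A)$, where $s\ge0$ and $A$ is a nonempty rational polyhedron, so that each pair occurs infinitely often. At step $m$ consider the $m$-th pair. If $s<m$, $A\subset P_{m-1}$ and $A$ is admissible for $s$, put $m^-=s$ and $A_m=A$. Otherwise put $m^-=0$ and $A_m=\{0\}$. Every rational polyhedron in $Y$ lies in some $P_k$, so b holds. ∎

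We fix such a choice. Directly from the definitions,
$$A_m+[0,1]e_m\subset B_{m^-},\qquad A_m+e_m\subset B_m\subset B_{m^-}.$$
If $1\le m<n$ and $n$ is not a descendant of $m$, then $y_n=0$ on $B_m$ and $y_n=1$ on $B_n$. Also, since $m\ge\ell(m)$,
$$\operatorname{diam}B_m\le\max(\operatorname{diam}A_m,2^{-m})\le2^{1-\ell(m)}.$$
So 2.1a and 2.1b hold.

For the other two conditions we use hyperplanes in general position, as in the classical spaces of Menger and Nöbeling. Choose disjoint countable dense sets $\Xi_i\subset(0,1)$, $i\ge0$, whose union, together with $1$, is linearly independent over $\mathbb Q$. Let $\mathcal G$ be the countable family of functions $y\mapsto y_i-\xi$ with $\xi\in\Xi_i$. The **order** of $y$ is the number of members of $\mathcal G$ vanishing at $y$. We need two observations.

First, a point of a rational polyhedron of dimension at most $d$ has order at most $d$. Indeed, its coordinates together with $1$ span a $\mathbb Q$-vector space of dimension at most $d+1$.

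Second, the set of points of order at most $d$ is finite-dimensional. Indeed, the set of points of order exactly $r$ is a countable union of relatively closed sets, on each of which $r$ given functions vanish. Each of these embeds in a product of points and of sets $[0,1]-\Xi_i$, so it is at most zero-dimensional.

**3.2. Lemma.** *Suppose $j+1$ distinct members of $\mathcal G$, involving only coordinates of index at most $k$, vanish at $y\in Y$. Then $y\in B_m$ for some $m\le k$ with $\ell(m)=j$.*

*Proof.* The case $j=0$ is trivial. Let $j\ge1$. By induction, $y\in B_s$ for some $s$ with $\ell(s)=j-1$. By the first observation, $y$ lies in no rational polyhedron of dimension at most $j$, and neither does $p_n(y)$ for $n\ge k$.

If $m$ is a child of $s$ and $y_m>0$, then $p_m(y)\in A_m+[0,1]e_m$, a rational polyhedron of dimension at most $j$. Hence $m<k$.

Suppose $n>s$ and $y_n>0$. Then $n$ is a descendant of $s$. If $n$ is not a child of $s$, it is a descendant of some child $m'$ of $s$, and
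$$p_{n-1}(y)\in A_n\subset B_{n^-}\subset B_{m'}.\tag{$**$}$$
In particular $y_{m'}=1$.

It follows that if $y_m=0$ for all children $m$ of $s$, then $y\in P_s\cap B_s$. That set is $P_0$ or $A_s+e_s$, and has dimension at most $j$, which is impossible. So there is a largest child $m$ of $s$ with $y_m>0$, and $m<k$.

Since $y\notin A_m+[0,1]e_m$, there is $n>m$ with $y_n>0$. No such $n$ is a child of $s$, so $(**)$ applies to each of them, with $m'\le m$. If $m'<m$, the $m$-th coordinate would vanish on $B_{m'}$, contrary to $y_m>0$. Hence $m'=m$. Thus $y_m=1$, and every $n>m$ with $y_n>0$ is a descendant of $m$. This says $y\in B_m$. ∎

**3.3. Corollary.** *$\{B_m\}$ is a thin tree in $Y$.*

*Proof.* A point of $B_s$ which lies in no $B_m$ with $m^-=s$ lies in no set of level $\ell(s)+1$. By 3.2 it has order at most $\ell(s)+1$. This gives 2.1c.

The family $\mathcal G$ satisfies 1.5a on all of $Y$. Let $m\ge1$ and $j=\ell(m)$. By 3.2, the common zeros in $Y$ of any $j+1$ members of $\mathcal G$ are covered by finitely many sets $B_n$ of level $j$. Those with $n\ne m$ are closed and disjoint from $B_m$. So $Y$, and hence $B_{m^-}$, is $j$-thin at $B_m$. ∎

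We turn to the lower bound. The Mayer–Vietoris argument below is modeled on the treatment of homological $Z$-sets by R. Daverman and J. Walsh [D-W], and by T. Banakh, R. Cauty and A. Karassev [B-C-K].

For an open set $O\subset Y$, let $C^s(O)$ be the integral chain complex generated by the affine singular simplices which have rational vertices and lie in $B_s\cap O$. For closed $K\subset Y$ put
$$H^s_i(O|K)=H_i\big(C^s(O)/C^s(O-K)\big).$$
Barycentric subdivision, and the usual chain homotopy between it and the identity, keep vertices rational and do not leave the image of a simplex. So the theorem on small chains holds for these complexes, and we have exact sequences
$$H^s_i(O_1|K)\oplus H^s_i(O_2|K)\to H^s_i(O_1\cup O_2|K)\to H^s_{i-1}(O_1\cap O_2|K),\tag{1}$$
$$H^s_{i+1}(O|K_0\cap K_1)\to H^s_i(O|K_0\cup K_1)\to H^s_i(O|K_0)\oplus H^s_i(O|K_1).\tag{2}$$

**3.4. Definition.** A closed set $K\subset Y$ is **$s$-essential** if $H^s_i(O|K)\ne0$ for some open set $O$ and some $i\le\ell(s)$.

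An $s$-essential set is nonempty. The space $Y$ is $0$-essential, since $H^0_0(Y|Y)\ne0$.

**3.5. Lemma.** *Suppose $K$ is $s$-essential. There are a child $m$ of $s$ and a child $n$ of $m$ such that every partition in $K$ between $K\cap\{y_n=0\}$ and $K\cap\{y_n=1\}$ is $m$-essential.*

*Proof.* Call an open set small if its diameter is at most $2^{-\ell(s)-1}$. Suppose $H^s_i(O|K)=0$ for all small $O$ and all $i\le\ell(s)$. By (1) and induction, the same is true for finite unions of small sets. Since chains have compact supports, it is then true for all open sets, a contradiction.

So there are a small set $O$, an integer $i\le\ell(s)$, and a chain $z\in C^s_i(O)$ representing a nonzero element of $H^s_i(O|K)$. Let $A$ be the union of the simplices of $z$. It is admissible for $s$. The support of $\partial z$ is a compact subset of $O-K$.

By 3.1b there is a child $m$ of $s$ with $A_m=A$. Take it so large that all points of $Y$ within $2^{-m}$ of $A$ lie in $O$, and all points of $Y$ within $2^{-m}$ of the support of $\partial z$ lie in $O-K$. The polyhedron $A+e_m$ is admissible for $m$, so $m$ has a child $n$ with $A_n=A+e_m$. Let $z'$ and $z''$ be the translates of $z$ by $e_m$ and by $e_m+e_n$.

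The prism on $z$ in the direction $e_m$ lies in $B_s\cap O$, and the prism on $\partial z$ lies in $O-K$. Hence $[z']=[z]\ne0$ in $H^s_i(O|K)$. Since $z'\in C^m(O)\subset C^s(O)$, the class of $z'$ in $H^m_i(O|K)$ is nonzero as well. In the same way, the prism on $z'$ in the direction $e_n$ lies in $B_m\cap O$ and shows that $[z'']=[z']$ in $H^m_i(O|K)$.

Let $L$ be a partition as in the statement. Write $K=K_0\cup K_1$, where $K_0$ and $K_1$ are closed, $K_0\cap K_1=L$, the set $K_0$ misses $\{y_n=1\}$, and $K_1$ misses $\{y_n=0\}$. The chain $z'$ misses $K_1$, and $z''$ misses $K_0$. So their common class vanishes in both $H^m_i(O|K_0)$ and $H^m_i(O|K_1)$. By (2), $H^m_{i+1}(O|L)\ne0$. Finally, $i+1\le\ell(m)$. ∎

**3.6. Proof of 1.2.** By 3.3 and 2.2, $Y$ is the image of a countable-dimensional compactum $X$ under a hereditary shape equivalence $f$.

Suppose $Y=\bigcup_{k\ge1}Z_k$ with $\dim Z_k\le0$. Put $L_0=Y$. Assume $L_{k-1}$ is $s$-essential for some $s$. By the separation theorem, the two sets provided by 3.5 have a partition $L_k$ in $L_{k-1}$ which misses $Z_k$. This partition is $m$-essential for some $m$, so the induction continues. The $L_k$ form a decreasing sequence of nonempty compacta with empty intersection, which is impossible. ∎

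## 4. Absolute retracts and property C

To pass from 1.2 to 1.3 we use the following known results. Accounts of the theory are given in [An$_1$] and in Chapter 7 of [Sa].

**4.1. Theorem.**

a. (Ancel [An$_1$], [An$_2$]) *A cell-like map of compacta whose range has property C is a hereditary shape equivalence.*

b. (Kozlowski [Ko]) *The image of a compact AR under a hereditary shape equivalence is an AR.*

c. (Haver [Ha]) *If $\varphi:M\to N$ is a proper cell-like map between locally compact ANRs and $\mathcal W$ is an open cover of $N$, then there is a map $g:N\to M$ with $\varphi\circ g$ being $\mathcal W$-close to the identity.*

Recall also that if a family of open sets covers a zero-dimensional subspace, then some disjoint family of open sets refines it and still covers that subspace.

**4.2. Proposition.** *Suppose a compactum $Y$ with a thin tree lies in a compactum $\hat Y$, and $\hat Y-Y$ is countable-dimensional. Then $\hat Y$ has property C.*

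*Proof.* Let $\mathcal U_1,\mathcal U_2,\dots$ be open covers of $\hat Y$. By 2.1b there is $j$ such that every $B_m$ of level $j$ lies in a member of $\mathcal U_1$. By 2.1c, the complement in $\hat Y$ of the union of these sets is countable-dimensional. Cover it by disjoint open families refining $\mathcal U_2,\mathcal U_3,\dots$.

The uncovered part $R$ is compact, and it is the union of the countably many disjoint closed sets $R\cap B_m$ with $\ell(m)=j$. By Sierpiński's theorem, each component of $R$ lies in one of them. Hence $R$ is a finite disjoint union of compacta, each contained in a member of $\mathcal U_1$. Enlarge these to disjoint open sets refining $\mathcal U_1$. ∎

The next statement is a form of Ancel's theorem on the preservation of property C. We include a proof because we need it for arbitrary subspaces.

**4.3. Proposition.** *Suppose $\varphi:M\to N$ is a cell-like map of compact ANRs and $M$ is countable-dimensional. Then every subspace $S$ of $N$ has property C.*

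*Proof.* Let $\mathcal U_1,\mathcal U_2,\dots$ be families of open subsets of $N$, each covering $S$. Choose disjoint families $\mathcal V_k$ of open subsets of $M$ which together cover $\varphi^{-1}(S)$, so that for each $V\in\mathcal V_k$ the closure of $\varphi(V)$ lies in some $U_V\in\mathcal U_k$.

The set $O$ of points of $N$ whose fibers are covered by these families is open and contains $S$. Shrink the sets $V$ so that they form a locally finite open cover of $\varphi^{-1}(O)$. Since $\varphi$ is proper, the sets $\varphi(V)$ form a locally finite family in $O$. Therefore $O$ has an open cover $\mathcal W$ such that every member of $\mathcal W$ meeting $\varphi(V)$ lies in $U_V$.

By 4.1c there is a map $g:O\to\varphi^{-1}(O)$ with $\varphi\circ g$ being $\mathcal W$-close to the identity. Then $g^{-1}(V)\subset U_V$ for each $V$. So the disjoint families $g^{-1}(\mathcal V_k)$ refine $\mathcal U_k$ and together cover $O$. ∎

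**4.4. Proof of 1.3.** Let $f:X\to Y$ be the map of 3.6. Represent $X$ as the limit of an inverse sequence of compact polyhedra starting with a point. Let $\hat X$ be the mapping telescope of this sequence, compactified by $X$. It is a compact AR (see [Kr]), and $\hat X-X$ is a countable union of finite-dimensional compacta. So $\hat X$ is countable-dimensional.

Let $\hat f:\hat X\to\hat Y=\hat X\cup_fY$ be the quotient map. It is cell-like. The compactum $\hat Y$ contains $Y$, so it is not countable-dimensional. It has property C by 4.2. By 4.1a–b, $\hat Y$ is an AR.

Each finite power of $\hat f$ is a cell-like map of compact ARs with countable-dimensional domain. Thus 1.3b follows from 4.3. ∎

## 5. Raising transfinite dimension

In this section we cut the tree of Section 3 down to well-founded subtrees, and so obtain images of arbitrarily large transfinite dimension.

Recall that $\operatorname{Ind}\emptyset=-1$, and that $\operatorname{Ind}K\le\gamma$ if every two disjoint closed subsets of $K$ have a partition $L$ with $\operatorname{Ind}L<\gamma$. For a compactum, $\operatorname{Ind}$ is defined exactly when the compactum is countable-dimensional. Its value is then countable, and it does not increase on passing to closed subsets (see [En], Section 7.1).

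**5.1. Proposition.** *For every countable ordinal $\beta$, the compactum $Y$ of Section 3 contains a countable-dimensional compactum $Y_\beta$ with $\operatorname{Ind}Y_\beta\ge\beta$.*

*Proof.* We define a subtree $T$ and an ordinal-valued function $\rho$ on $T$. Put $0\in T$ and $\rho(0)=1+\beta$. If $s\in T$ and $\rho(s)=0$, no child of $s$ belongs to $T$. If $s\in T$ and $\rho(s)>0$, all children of $s$ belong to $T$ and receive values less than $\rho(s)$. By 3.1b we can assign these values so that, for each $A$ admissible for $s$ and each $\gamma<\rho(s)$, infinitely many children $m$ of $s$ have $A_m=A$ and $\rho(m)=\gamma$. Let
$$Y_\beta=\{y\in Y\mid y_m=0\text{ for all }m\notin T\}.$$

If $y\in Y_\beta\cap B_m$, then $m\in T$. The indices $m$ with this property, for a given $y$, lie on one branch, along which $\rho$ strictly decreases. So there are only finitely many of them. By 2.1c, $Y_\beta$ is countable-dimensional.

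Define $s$-essential closed subsets of $Y_\beta$ as in 3.4, using only simplices which lie in $Y_\beta$. The proof of 3.5 applies to them whenever $m$ and $n$ are chosen in $T$, since both prisms then lie in $Y_\beta$. In particular, if $s\in T$, we may prescribe $\rho(m)$ to be any ordinal with $1\le\rho(m)<\rho(s)$.

We show by induction on $\gamma$ that if $s\in T$, $\rho(s)\ge1+\gamma$ and $K$ is $s$-essential, then $\operatorname{Ind}K\ge\gamma$. For $\gamma=0$ this says that $K$ is nonempty. For $\gamma'<\gamma$, apply 3.5 with $\rho(m)=1+\gamma'$. It gives two disjoint closed subsets of $K$ all of whose partitions have $\operatorname{Ind}\ge\gamma'$. Hence $\operatorname{Ind}K>\gamma'$, which completes the induction.

Since $Y_\beta$ is $0$-essential, $\operatorname{Ind}Y_\beta\ge\beta$. ∎

**5.2. Proof of 1.4.** Let $f:X\to Y$ be the map of 3.6. Put $\alpha=\operatorname{Ind}X$ and $X_\beta=f^{-1}(Y_\beta)$. The restriction $X_\beta\to Y_\beta$ is a hereditary shape equivalence, and $\operatorname{Ind}X_\beta\le\alpha$. Now apply 5.1. ∎

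Our proof gives no explicit value of $\alpha$. It also does not show that $X$ is a countable union of finite-dimensional *compacta*.

**5.3. Problem.** What is the least $\alpha$ for which 1.4 holds? Can the domain in 1.2 be strongly countable-dimensional?

Proposition 4.3 gives a necessary condition for a compact ANR to be a cell-like image of a countable-dimensional one. We do not know whether it is sufficient.

**5.4. Problem.** Suppose every subspace of a compact ANR $N$ has property C. Is $N$ a cell-like image of a countable-dimensional compact ANR?

## References

[A-G] D. F. Addis and J. H. Gresham, *A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem*, Fund. Math. 101 (1978), 195–205.

[An$_1$] F. D. Ancel, *The role of countable dimensionality in the theory of cell-like relations*, Trans. Amer. Math. Soc. 287 (1985), 1–40.

[An$_2$] F. D. Ancel, *Proper hereditary shape equivalences preserve property C*, Topology Appl. 19 (1985), 71–74.

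[B-C-K] T. Banakh, R. Cauty and A. Karassev, *Homotopical and homological $Z_n$-sets*, Topology Proc. 38 (2011), 29–82.

[D-W] R. J. Daverman and J. J. Walsh, *Čech homology characterizations of infinite dimensional manifolds*, Amer. J. Math. 103 (1981), 411–435.

[Di] J. J. Dijkstra, *A dimension raising hereditary shape equivalence*, Fund. Math. 149 (1996), 265–274.

[D-vM-M] J. J. Dijkstra, J. van Mill and J. Mogilski, *An AR-map whose range is more infinite-dimensional than its domain*, Proc. Amer. Math. Soc. 114 (1992), 279–285.

[D-M] J. J. Dijkstra and J. Mogilski, *Countable dimensionality and dimension raising cell-like maps*, Topology Appl. 80 (1997), 73–79.

[Dr] A. N. Dranishnikov, *On a problem of P. S. Aleksandrov*, Mat. Sb. 135 (1988), 551–557.

[Dy] J. Dydak, *Extension dimension for paracompact spaces*, arXiv preprint, October 2002.

[En] R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, Lemgo, 1995.

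[Ha] W. E. Haver, *Mappings between ANRs that are fine homotopy equivalences*, Pacific J. Math. 58 (1975), 457–461.

[Ko] G. Kozlowski, *Images of ANR's*, manuscript, 1974.

[Kr] J. Krasinkiewicz, *On a method of constructing ANR-sets. An application of inverse limits*, Fund. Math. 92 (1976), 95–112.

[Po] R. Pol, *A weakly infinite-dimensional compactum which is not countable-dimensional*, Proc. Amer. Math. Soc. 82 (1981), 634–636.

[Sa] K. Sakai, *Geometric Aspects of General Topology*, Springer, Tokyo, 2013.
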